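\documentclass[a4paper]{amsart}
\usepackage{a4,amsmath,amssymb,enumerate}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{{\rm Law}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}

\title[A scheme of polynomial complexity for MFGs]{A scheme of polynomial complexity for mean field games in arbitrary dimension, with or without common noise}
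\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider mean field games with nonlocal Lasry-Lions monotone couplings, on an arbitrary time horizon and possibly with a common noise. We construct a multilevel particle scheme which computes the value of the game, the optimal feedback, and the equilibrium trajectories in dimension $d$, with root mean square error $\eps$. For every $\eta>0$, it needs $O(d^{2+\eta}\eps^{-4-\eta})$ operations and evaluations of the data. The result holds for every positive idiosyncratic noise and, for first order games, under a semiconvexity condition which excludes shocks. The threshold in this condition is sharp: beyond it, every algorithm needs exponentially many evaluations in $d$.
\end{abstract}

\maketitle

{\small\noindent{\bf AMS-Subject Classification:} 91A16, 49N80, 35Q89, 65C05, 65Y20.}

\section{Introduction}
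Mean Field Games (MFGs), introduced by Lasry and Lions~\cite{LL} and by Huang, Malham\'e, and Caines~\cite{HMC}, describe the equilibria of differential games played by a continuum of small agents. When the agents are subject to independent noises of intensity $\sigma\geq0$, an equilibrium solves
\begin{equation}
\label{MFG}
\begin{array}{rcl}
-\partial_tv-\frac{\sigma^2}{2}\Delta v+H(x,D_xv)&=&F(x,m(t))\quad\text{in }]0,T[\times\RR^d,\\[3pt]
\partial_tm-\frac{\sigma^2}{2}\Delta m-{\rm div}\big(D_pH(x,D_xv)m\big)&=&0\quad\text{in }]0,T[\times\RR^d,\\[3pt]
v(T,\cdot)=G(\cdot,m(T)),\qquad m(0)&=&m_0^*.
\end{array}
\tag{MFG}
\end{equation}
The game is of first order if $\sigma=0$. If the agents also share a common noise, their distribution is random. The equilibrium is then described by the master field $U(t,x,m)$, which solves an equation on the space of probability measures; see~\cite{CDLL,CD}.

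Convergent discretizations of~\eqref{MFG} include finite differences~\cite{ACD} and semi-Lagrangian schemes~\cite{CS,CC}. For first order games, Carlini, Silva, and Zorkot~\cite{CSZ} proved that a Lagrange-Galerkin scheme converges, along subsequences, in any dimension. These schemes use grids of size exponential in $d$, and they leave a nonlinear forward-backward system to be solved, which in~\cite{CSZ} is done heuristically. For displacement monotone first order games, M\'esz\'aros and Osborne~\cite{MO} analyze a method with $N$ particles, whose error bound is of order $N^{-1/d}$ in $N$. Tensor formats~\cite{CSal} and neural networks~\cite{Rut,CL,HHL} have been proposed to reach high dimensions, but their analysis does not bound the total work needed for a prescribed accuracy. Common noise creates a second obstacle, already when $d=1$. Both a tree of scenarios and a grid on the space of measures have a size which is exponential in a power of the inverse accuracy.

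In this paper we show that both obstacles can be removed. Suppose that the couplings are regular and Lasry-Lions monotone, and that either $\sigma>0$ or the problem of a single player satisfies a semiconvexity condition. Our main result, Theorem~\ref{th:main}, provides an explicit randomized scheme which computes $U(t,x,m)$, $D_xU(t,x,m)$, and the equilibrium trajectories with root mean square error $\eps$, using at most
\[
C\,d^{2+\eta}\,\eps^{-4-\eta}
\]
arithmetic operations, random draws, and evaluations of the data. Here $\eta>0$ is arbitrary and $C$ is independent of $d$ and $\eps$. No smallness of the horizon or of the interaction is required when $\sigma>0$, nor when $\sigma=0$ and the costs are convex. There is no potential structure and no discrete system left to solve. To the best of our knowledge, this is the first algorithm for such games whose cost is proved to be polynomial in $d$ and $1/\eps$. With common noise, we know of no earlier polynomial bound even for $d=1$. For first order games some restriction is necessary: by Theorem~\ref{th:lower}, the cost becomes exponential in $d$ as soon as the threshold in our semiconvexity condition is exceeded. In particular, no method avoids the curse of dimensionality on the whole class considered in~\cite{CSZ}.

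The scheme builds on two known ideas. The first is the multilevel Picard method of E, Hutzenthaler, Jentzen, and Kruse~\cite{EHJK}, a recursive form of multilevel Monte Carlo~\cite{Giles}. It has polynomial complexity for semilinear heat equations~\cite{HJKNW,HJK} and forward McKean-Vlasov equations~\cite{HKN}; see also~\cite{SW} for nested expectations of fixed depth. In those equations information flows in one direction of time, and Picard iterations converge on any horizon. This fails for MFGs. The second idea is continuation over short time intervals, used by Delarue~\cite{Del} and turned into a numerical method by Chassagneux, Crisan, and Delarue~\cite{CCD}, whose tree implementation has exponential cost. We restart a multilevel recursion at fixed times, in such a way that errors in the state are propagated by the exact master field rather than by its approximation. The number of restarts then affects the constant $C$, but not the exponents. Two estimates make this independent of the dimension: a Lipschitz bound for the master field, which adapts the monotonicity argument of~\cite{LL,CDLL}, and a sampling inequality for this field, which needs no differentiability in the measure.

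The article is structured as follows. Section~\ref{sec:prel} contains the assumptions and the notion of solution. The estimates on the master field are proved in Section~\ref{sec:field}, and they are used in Section~\ref{sec:particles} to pass to finitely many particles. The scheme and the main result are in Section~\ref{sec:scheme}, and the lower bound is in Section~\ref{sec:lower}. Two results of a standard nature are proved in the appendix.

\section{Preliminaries}
\label{sec:prel}
\subsection{Notation}
Vectors are measured in the Euclidean norm and matrices in the operator norm. For a random variable $\xi$ we set $\|\xi\|_2=(\EE|\xi|^2)^{1/2}$. We write $\PP$ for the set of probability measures on $\RR^d$ with finite second moment, and $d_1\leq d_2$ for the Wasserstein distances. We fix a $1$-Lipschitz map $\phi$ from $\RR^d$ to the unit ball of a separable Hilbert space and set
\[
d_\phi(m,m')=\Big|\int_{\RR^d}\phi\,\dd(m-m')\Big|\leq\min\{2,d_1(m,m')\}.
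\]
Pseudometrics of this type, called maximum mean discrepancies, are used for McKean-Vlasov problems in~\cite{HHL}. The scheme does not need to know $\phi$.

The letter $C$ denotes a constant which may change from line to line. It never depends on $d$, on $\phi$, on the initial conditions, or on the number of particles.

\subsection{Assumptions}
Let $T>0$ and $C_0\geq1$. Let $\sigma,\sigma_0\in[0,C_0]$ be the intensities of the idiosyncratic and common noises.
\begin{enumerate}[{\bf(H1)}]
\item We have $H(x,p)=\sup_{a\in\RR^d}(\langle a,p\rangle-L(x,a))$, where $L$ is of class $C^2$ and
\[
|D^2L(x,a)|\leq C_0,\qquad D^2_{aa}L(x,a)\geq C_0^{-1}I_d,\qquad |D_xL(x,a)|+|D_aL(x,0)|\leq C_0
\]
for all $x,a\in\RR^d$.
\item For $h=F,G$, the function $h\colon\RR^d\times\PP\to\RR$ is differentiable in $x$, $|D_xh|\leq C_0$, and
\[
|h(x,m)-h(x',m')|+|D_xh(x,m)-D_xh(x',m')|\leq C_0\big(|x-x'|+d_\phi(m,m')\big).
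\]
\item For $h=F,G$ and all $m,m'\in\PP$, we have $\int(h(x,m)-h(x,m'))\,\dd(m-m')(x)\geq0$.
\item There exists $\theta>0$ such that one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $\sigma\geq\theta$.
\item There exist $c,\lambda_F,\lambda_G\geq0$ with $c-\lambda_GT-\lambda_FT^2/2\geq\theta$ such that, for every $m\in\PP$, the functions $L(x,a)+F(x,m)-\frac c2|a|^2+\frac{\lambda_F}{2}|x|^2$ and $G(x,m)+\frac{\lambda_G}{2}|x|^2$ are convex in $(x,a)$.
\end{enumerate}
\end{enumerate}

\begin{remark}
The Gaussian couplings $h(x,m)=h_0(x)+\gamma\int e^{-|x-y|^2/2\ell^2}\dd m(y)$, with $\gamma\geq0$, $\ell\geq1$, and $Dh_0$ bounded and Lipschitz, satisfy {\bf(H2)}-{\bf(H3)}, with a constant depending only on $\gamma$ and on the bounds for $Dh_0$. Indeed, $h=h_0+\gamma\langle\phi(x),\int\phi\,\dd m\rangle$, where $\phi$ is the feature map of the kernel, whose first two derivatives are bounded by $1$ and $\sqrt3$.

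If $L=|a|^2/2$ and $F$, $G$ are convex in $x$, then {\bf(H4)}{\rm(ii)} holds for every $T$. An example is $h(x,m)=\kappa\sqrt{1+|x|^2}+\psi(x)\int\psi\,\dd m$, with $\psi\in C^2_c(\RR^d)$ and $\kappa$ large enough.
\end{remark}

We set $R=C_0(1+2T)$, $A=D_pH$, and
\[
f(x,p,m)=\Big(L(x,A(x,p))+F(x,m),\;D_xL(x,A(x,p))+D_xF(x,m)\Big)\in\RR\times\RR^d.
\]
Since $D_aL(x,A(x,p))=p$, assumptions {\bf(H1)}-{\bf(H2)} give $C=C(C_0,T)$ such that, for $|p|,|p'|\leq R$, we have $|A(x,p)|\leq C$ and
\begin{equation}
\label{eq:lip_data}
|A(x,p)-A(x',p')|+|f(x,p,m)-f(x',p',m')|\leq C\big(|x-x'|+|p-p'|+d_\phi(m,m')\big).
\end{equation}

\subsection{The mean field game and its master field}
Let $B$ and $W$ be independent $d$-dimensional Brownian motions and let $t\in[0,T]$. An \emph{environment} is a continuous $\PP$-valued process $(m_s)_{s\in[t,T]}$ adapted to the increments of $W$ after $t$. A \emph{control} is a square integrable process $\alpha$, progressively measurable with respect to the increments of $(B,W)$ after $t$. A player starting from $x$ has state and cost
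\begin{gather*}
X^\alpha_s=x-\int_t^s\alpha_r\dd r+\sigma(B_s-B_t)+\sigma_0(W_s-W_t),\\
J^{t,x}[m_\cdot](\alpha)=\EE\Big[\int_t^T\big(L(X^\alpha_s,\alpha_s)+F(X^\alpha_s,m_s)\big)\dd s+G(X^\alpha_T,m_T)\Big].
\end{gather*}
The environment is an \emph{equilibrium} from $(t,m)$ if there is a measurable family $(X^x)_{x\in\RR^d}$ of optimal trajectories with $m_s=\int\Law(X^x_s\,|\,W)\,\dd m(x)$ for all $s$.

Let $V(s,x,m)$ be a bounded Borel map with values in $\RR^d$, Lipschitz in $(x,m)$ for $d_2$, uniformly in $s$. For each fixed path of $W$, Picard iterations give a unique solution to
\begin{equation}
\label{eq:flow}
\begin{aligned}
X^x_s&=x-\int_t^sA\big(X^x_r,V(r,X^x_r,m_r)\big)\dd r+\sigma(B_s-B_t)+\sigma_0(W_s-W_t),\\
m_s&=\int_{\RR^d}\Law(X^x_s\,|\,W)\,\dd m(x).
\end{aligned}
\end{equation}
We call it the \emph{flow} from $(t,m)$. By uniqueness, its restriction to $[s,T]$ is the solution starting from $(s,X^x_s,m_s)$, and so $(X^x_s,m_s)$ is a Markov process. We use the following integrated form of the master equation, in the spirit of~\cite{BLL}.

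\begin{definition}
A Borel map $\U=(U,V)\colon[t_0,T]\times\RR^d\times\PP\to\RR\times\RR^d$ is a \emph{$K$-regular field} on $[t_0,T]$ if $V=D_xU$, $U(T,\cdot,\cdot)=G$,
\[
|\U(t,x,m)-\U(t,x',m')|\leq K\big(|x-x'|+d_2(m,m')\big),
\]
and, for all $t_0\leq t\leq s\leq T$ and all $(x,m)$, the flow from $(t,m)$ satisfies
\begin{equation}
\label{eq:master}
\U(t,x,m)=\EE\Big[\U(s,X^x_s,m_s)+\int_t^sf\big(X^x_r,V(r,X^x_r,m_r),m_r\big)\dd r\Big].
\end{equation}
A field is \emph{regular} if it is $K$-regular for some $K$.
\end{definition}
Taking $s=T$ gives $|V(t,\cdot,\cdot)|\leq C_0(1+2(T-t))\leq R$. Set $P_s=V(s,X^x_s,m_s)$ and $\alpha_s=A(X^x_s,P_s)$. By the Markov property,
\begin{equation}
\label{eq:martingale}
P_s+\int_t^s\big(D_xL(X^x_r,\alpha_r)+D_xF(X^x_r,m_r)\big)\dd r\quad\text{is a martingale.}
\end{equation}
The next two results are proved in the appendix.

\begin{proposition}
\label{prop:verif}
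Assume {\bf(H1)}-{\bf(H2)} and let $\U$ be a regular field on $[t_0,T]$ such that $V$ is $K_0$-Lipschitz in $x$. Then the flow from $(t,m)$ is an equilibrium, and $X^x$ has cost $U(t,x,m)$. Moreover, there exists $C=C(C_0,T,K_0)$ such that, for every control $\alpha$,
\begin{equation}
\label{eq:growth}
\sup_{s\in[t,T]}\EE|X^\alpha_s-X^x_s|^2\leq C\big(J^{t,x}[m_\cdot](\alpha)-U(t,x,m)\big).
\end{equation}
\end{proposition}

\begin{proposition}
\label{prop:local}
Assume {\bf(H1)}-{\bf(H2)}. There exists $\delta=\delta(C_0,T,K)>0$ such that every $K$-regular field on $[t_0,T]$ extends to a regular field on $[\max\{0,t_0-\delta\},T]$.
\end{proposition}

If $\sigma_0=0$ and $(m_t)$ is the flow from $(0,m_0^*)$, then $v(t,x)=U(t,x,m_t)$ is the value function of a typical player and $(v,m)$ solves~\eqref{MFG}, in the viscosity and distributional senses respectively.

\section{Dimension-free estimates for the master field}
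\label{sec:field}
We first compare two flows $(X^x,m_\cdot)$ and $(X'^x,m'_\cdot)$ of the same field. They start from $(t,m)$ and $(t,m')$ and are driven by the same noises. Set
\begin{equation}
\label{eq:e_theta}
e(s)=\sup_{x\in\RR^d}|V(s,x,m_s)-V(s,x,m'_s)|,\qquad
\Theta=\EE\Big[d_\phi(m_T,m'_T)+\int_t^Td_\phi(m_s,m'_s)\dd s\Big].
\end{equation}

\begin{lemma}
\label{lem:stab}
Under the assumptions of Proposition~\ref{prop:verif}, there exists $C=C(C_0,T,K_0)$ such that
\begin{align}
|X^x_s-X'^{x'}_s|&\leq C\Big(|x-x'|+\int_t^se(r)\dd r\Big),\label{eq:stab_X}\\
\sup_{x\in\RR^d}|\U(t,x,m)-\U(t,x,m')|&\leq C\,\Theta.\label{eq:stab_U}
\end{align}
\end{lemma}
\begin{proof}
The noises cancel in the difference of the trajectories, so~\eqref{eq:stab_X} follows from~\eqref{eq:lip_data} and Gr\"onwall's lemma. By~\eqref{eq:master} with $s=T$,~\eqref{eq:lip_data}, and~\eqref{eq:stab_X},
\[
\sup_x|\U(t,x,m)-\U(t,x,m')|\leq C\Theta+C\int_t^T\EE e(r)\dd r.
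\]
We apply this inequality with $(s,m_s,m'_s)$ in place of $(t,m,m')$ and take expectations. This gives $\EE e(s)\leq C\Theta+C\int_s^T\EE e(r)\dd r$. Since $e\leq2R$, Gr\"onwall's lemma yields $\EE e(s)\leq C\Theta$, and~\eqref{eq:stab_U} follows.
\end{proof}

Assumption {\bf(H4)} is used only in the following estimate.

\begin{proposition}
\label{prop:K0}
Assume {\bf(H1)}, {\bf(H2)}, and {\bf(H4)}. There exists $K_0=K_0(C_0,T,\theta)$ such that, for every regular field on $[t_0,T]$, the map $V$ is $K_0$-Lipschitz in $x$.
\end{proposition}
\begin{proof}
Fix $(t,m)$ and the corresponding flow.

Suppose that {\bf(H4)}(i) holds. Fix a unit vector $z$ and a path of $W$. The process $X^x_s-\sigma_0(W_s-W_t)$ solves an equation $\dd\Xi_s=b(s,\Xi_s)\dd s+\sigma\dd B_s$ with $|b|\leq C(C_0,T)$. By~\eqref{eq:master}, $\langle z,V(t,x,m)\rangle$ is the expectation over $W$ of $w(t,x)$, where
\[
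w(s,x)=\EE^B\Big[h(\Xi^{s,x}_T)+\int_s^Tk(r,\Xi^{s,x}_r)\dd r\Big].
\]
Here $h$ is bounded and $C_0$-Lipschitz, $|k|\leq2C_0$, and $b$, $k$ are Lipschitz in space. It suffices to bound the Lipschitz constant of $w(t,\cdot)$ without using those of $b$ and $k$. By mollification we may suppose that $b$, $h$, and $k$ are smooth with bounded derivatives. Then $Dw$ is bounded and
\[
\partial_sw+\tfrac{\sigma^2}{2}\Delta w+\langle b,Dw\rangle+k=0,\qquad w(T,\cdot)=h.
\]
For a bounded function $\psi$, the derivative of $\EE\psi(x+\sigma B_\tau)$ in a unit direction $z'$ equals $\EE[\psi(x+\sigma B_\tau)\langle z',B_\tau\rangle]/(\sigma\tau)$. Its absolute value is at most $\|\psi\|_\infty/(\sigma\sqrt\tau)$ in every dimension. Duhamel's formula therefore gives
\[
\|Dw(s,\cdot)\|_\infty\leq C_0+\frac{C}{\theta}\int_s^T\frac{1+\|Dw(r,\cdot)\|_\infty}{\sqrt{r-s}}\dd r.
\]
For $\kappa>0$, the number $D_\kappa=\sup_se^{-\kappa(T-s)}\|Dw(s,\cdot)\|_\infty$ thus satisfies $D_\kappa\leq C+C\kappa^{-1/2}D_\kappa$, with $C=C(C_0,T,\theta)$. We conclude by taking $\kappa=4C^2$.

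Suppose now that {\bf(H4)}(ii) holds. Let $\Delta$ denote the difference between quantities evaluated along $X^x$ and $X^{x'}$, and set $a^2=\EE\int_t^T|\Delta\alpha_s|^2\dd s$. Then $\|\Delta X_s\|_2\leq|\Delta x|+a\sqrt{s-t}$ and, by~\eqref{eq:master}, $|\Delta P_t|\leq C(|\Delta x|+a)$. From~\eqref{eq:martingale}, $P_s=D_aL(X_s,\alpha_s)$, and convexity, we get
\begin{align*}
\langle\Delta P_t,\Delta x\rangle&=\EE\Big[\langle\Delta D_xG,\Delta X_T\rangle+\int_t^T\big(\langle\Delta D_x(L+F),\Delta X_s\rangle+\langle\Delta D_aL,\Delta\alpha_s\rangle\big)\dd s\Big]\\
&\geq ca^2-\lambda_G\|\Delta X_T\|_2^2-\lambda_F\int_t^T\|\Delta X_s\|_2^2\dd s\;\geq\;\theta a^2-C|\Delta x|(|\Delta x|+a).
\end{align*}
Here $C=C(C_0,T)$, because $c\leq C_0$ bounds $\lambda_F$ and $\lambda_G$. Hence $a\leq C|\Delta x|$ and $|\Delta P_t|\leq C|\Delta x|$, with $C=C(C_0,T,\theta)$.
\end{proof}

\begin{proposition}
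\label{prop:global}
Assume {\bf(H1)}-{\bf(H4)}. Then there exists a $K$-regular field on $[0,T]$, with $K=K(C_0,T,\theta)$. Moreover, its flow is the unique equilibrium from any $(t,m)$.
\end{proposition}
\begin{proof}
The pair $(G,D_xG)$ is a regular field on $\{T\}$. By Proposition~\ref{prop:local}, existence follows in finitely many steps if every regular field on an interval $[t_0,T]$ is $K$-regular for some $K=K(C_0,T,\theta)$. The estimate in $x$ is given by $|V|\leq R$ and Proposition~\ref{prop:K0}.

For the estimate in $m$, consider two flows as in Lemma~\ref{lem:stab}, with controls $\alpha^x$ and $\alpha'^x$. Set $u=U(t,\cdot,m)$ and $u'=U(t,\cdot,m')$. Since $m_s$ and $m'_s$ are the conditional laws of the trajectories, we have
\begin{multline}
\label{eq:LL}
\int\big(J^{t,x}[m_\cdot](\alpha'^x)-u(x)\big)\dd m'(x)+\int\big(J^{t,x}[m'_\cdot](\alpha^x)-u'(x)\big)\dd m(x)\\
=\int(u-u')\dd(m-m')-\EE\int_t^T\!\!\int\big(F(\cdot,m_s)-F(\cdot,m'_s)\big)\dd(m_s-m'_s)\dd s\\
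-\EE\int\big(G(\cdot,m_T)-G(\cdot,m'_T)\big)\dd(m_T-m'_T).
\end{multline}
Both terms on the left are nonnegative. By~\eqref{eq:stab_U}, the function $u-u'$ is $C\Theta$-Lipschitz. Thus {\bf(H3)} and~\eqref{eq:growth} imply
\begin{equation}
\label{eq:gap}
\int\EE|X^x_s-X'^x_s|^2\dd m'(x)\leq C\,\Theta\,d_1(m,m')\quad\text{for all }s\in[t,T].
\end{equation}
Let $\nu_s=\int\Law(X^x_s\,|\,W)\dd m'(x)$. The map $x\mapsto X^x_s$ is $C$-Lipschitz, so $d_1(m_s,\nu_s)\leq Cd_1(m,m')$. Also, $\EE d_1(\nu_s,m'_s)$ is at most the square root of the left-hand side of~\eqref{eq:gap}. Therefore
\[
\Theta\leq Cd_1(m,m')+C\sqrt{\Theta\,d_1(m,m')},
\]
and hence $\Theta\leq Cd_1(m,m')$. All constants depend only on $(C_0,T,K_0)$, and the required bound follows from~\eqref{eq:stab_U}.

Finally, let $m'_\cdot$ be any equilibrium from $(t,m)$, with optimal cost $u'$. Identity~\eqref{eq:LL} holds with $m'=m$, and its right-hand side is nonpositive. By~\eqref{eq:growth}, $X'^x=X^x$ for $m$-almost every $x$, and so $m'_\cdot=m_\cdot$.
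\end{proof}

An empirical measure with $N$ atoms is in general at distance at least of order $N^{-1/d}$ from its mean for $d_2$. The next result shows that the master field does not suffer from this loss. We call \emph{$N$-sample with mean $m\in\PP$} a random measure $\nu=\frac1N\sum_{i=1}^N\nu^i$, where the $\nu^i$ are independent random elements of $\PP$ and $\EE\nu=m$. The $\nu^i$ need not be Dirac masses or have the same law. Since $|\phi|\leq1$, independence gives
\begin{equation}
\label{eq:mmd}
\|d_\phi(\nu,m)\|_2\leq N^{-1/2}.
\end{equation}

\begin{proposition}
\label{prop:sampling}
Assume {\bf(H1)}-{\bf(H2)} and let $\U$ be a $K$-regular field on $[0,T]$. There exists $C=C(C_0,T,K)$ such that, for every $t\in[0,T]$ and every $N$-sample $\nu$ with mean $m$,
\begin{equation}
\label{eq:sampling}
\Big\|\sup_{x\in\RR^d}|\U(t,x,\nu)-\U(t,x,m)|\Big\|_2\leq CN^{-1/2}.
\end{equation}
\end{proposition}
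\begin{proof}
Fix $N$. Let $S(t)$ be the supremum of the left-hand side of~\eqref{eq:sampling} over all $N$-samples and all times in $[t,T]$. The function $S$ is nonincreasing, and it is bounded by~\eqref{eq:stab_U}.

Take $\nu$ independent of $(B,W)$. Let $(X^x,m_\cdot)$ and $(X'^x,m'_\cdot)$ be the flows from $(t,m)$ and $(t,\nu)$, define $e$ by~\eqref{eq:e_theta}, and set
\[
\nu_s=\int_{\RR^d}\Law(X^x_s\,|\,W)\,\dd\nu(x).
\]
The trajectories $X^x$ do not depend on $\nu$. Hence, conditionally on $W$, the measure $\nu_s$ is an $N$-sample with mean $m_s$. Moreover,~\eqref{eq:stab_X} gives $d_2(m'_s,\nu_s)\leq C\int_t^se(r)\dd r$. Inserting $\nu_s$ between $m_s$ and $m'_s$ and using~\eqref{eq:mmd}, we obtain
\[
\|e(s)\|_2\leq S(s)+C\int_t^s\|e(r)\|_2\dd r,\qquad
\|d_\phi(m_s,m'_s)\|_2\leq N^{-1/2}+C\int_t^s\|e(r)\|_2\dd r.
\]
The first inequality and Gr\"onwall's lemma yield $\int_t^T\|e(r)\|_2\dd r\leq C\int_t^TS(r)\dd r$. We insert this in the second inequality and apply~\eqref{eq:stab_U} conditionally on $\nu$. Taking the supremum over samples and initial times, we get
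\[
S(t)\leq CN^{-1/2}+C\int_t^TS(r)\dd r.
\]
Gr\"onwall's lemma, now backward in time, ends the proof.
\end{proof}

\section{A particle approximation}
\label{sec:particles}
Until Theorem~\ref{th:main}, we assume {\bf(H1)}-{\bf(H2)} and fix a $K$-regular field $\U$ on $[0,T]$. Constants depend only on $(C_0,T,K)$.

We use $N$ particles for the population and one more, with index $0$, for a tagged player. For $\bx=(x^0,\dots,x^N)\in(\RR^d)^{N+1}$, set
\[
|\bx|^2=|x^0|^2+\frac1N\sum_{i=1}^N|x^i|^2,\qquad\mu[\bx]=\frac1N\sum_{i=1}^N\delta_{x^i}.
\]
We use the same Hilbert norm for $\by=(u^i,p^i)_{i=0}^N\in(\RR\times\RR^d)^{N+1}$. Let $\pi$ be the projection of $\RR^d$ onto the closed ball of center $0$ and radius $R$. For $i=0,\dots,N$, define
\begin{align*}
\bb^i(\bx,\by)&=-A(x^i,\pi(p^i)),&\bff^i(\bx,\by)&=f(x^i,\pi(p^i),\mu[\bx]),\\
\bg^i(\bx)&=(G,D_xG)(x^i,\mu[\bx]),&\bv^i(t,\bx)&=\U(t,x^i,\mu[\bx]).
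\end{align*}
The maps $\bb$, $\bff$, and $\bg$ are given by the data, whereas $\bv$ is unknown. Since $d_2(\mu[\bx],\mu[\bx'])\leq|\bx-\bx'|$, it follows from~\eqref{eq:lip_data} that
\begin{equation}
\label{eq:lip_N}
\begin{gathered}
|\bb|\leq C,\qquad|\bv(t,\bx)-\bv(t,\bx')|\leq C|\bx-\bx'|,\qquad\bv(T,\cdot)=\bg,\\
|\bb(\bx,\by)-\bb(\bx',\by')|+|\bff(\bx,\by)-\bff(\bx',\by')|\leq C\big(|\bx-\bx'|+\min\{1,|\by-\by'|\}\big).
\end{gathered}
\end{equation}
Let $B^0,\dots,B^N,W$ be independent Brownian motions, set $Z=(\sigma B^i+\sigma_0W)_{i=0}^N$, and let $\bX$ solve
\begin{equation}
\label{eq:particles}
\bX_s=\bx+Z_s-Z_t+\int_t^s\bb\big(\bX_r,\bv(r,\bX_r)\big)\dd r.
\end{equation}
Notice that
\begin{equation}
\label{eq:moment}
\|\bX_s-\bx\|_2\leq C\sqrt d.
\end{equation}
Given $m\in\PP$, we denote by $\overline X{}^i$ the trajectory of the flow from $(t,m)$ which starts at $x^i$ and is driven by $(B^i,W)$. We set $\overline\bX=(\overline X{}^i)_{i=0}^N$.

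\begin{proposition}
\label{prop:consistency}
Let $0\leq t\leq s\leq T$. Then the following hold:
\begin{enumerate}[{\rm(i)}]
\item {\rm[Propagation of chaos]} Suppose that either $\bx$ is deterministic and $m=\mu[\bx]$, or $x^0$ is deterministic and $x^1,\dots,x^N$ are independent, with law $m$, and independent of the noises. Then $\|\bX_s-\overline\bX_s\|_2\leq CN^{-1/2}$.
\item {\rm[Consistency]} For every deterministic $\bx$,
\[
\Big|\bv(t,\bx)-\EE\Big[\bv(s,\bX_s)+\int_t^s\bff\big(\bX_r,\bv(r,\bX_r)\big)\dd r\Big]\Big|\leq CN^{-1/2}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i): In both cases, conditionally on $W$, the measure $\mu[\overline\bX_r]$ is an $N$-sample with mean $m_r$. By~\eqref{eq:mmd} and Proposition~\ref{prop:sampling}, the quantity
\[
\rho_r=d_\phi(\mu[\overline\bX_r],m_r)+\sup_x|\U(r,x,\mu[\overline\bX_r])-\U(r,x,m_r)|
\]
satisfies $\|\rho_r\|_2\leq CN^{-1/2}$. Since $|V|\leq R$, the process $\overline\bX$ solves~\eqref{eq:particles} up to an error of norm at most $C\rho_r$ in the drift. We conclude by~\eqref{eq:lip_N} and Gr\"onwall's lemma.

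(ii): We write~\eqref{eq:master} at $(t,x^i,\mu[\bx])$ for $i=0,\dots,N$. Replacing $m_r$ by $\mu[\overline\bX_r]$ creates an error at most $C\sup_r\|\rho_r\|_2$. Replacing then $\overline\bX$ by $\bX$ creates an error at most $CN^{-1/2}$, by (i) and~\eqref{eq:lip_N}.
\end{proof}

\section{A multilevel scheme for the mean field game}
\label{sec:scheme}
\subsection{Definition of the scheme}
Fix integers $M\geq5$ and $J\geq1$. Set $\delta=T/J$ and $t_k=k\delta$, and write $t^+=t_{k+1}$ for $t\in[t_k,t_{k+1}[$. The step $\delta$ will be independent of the accuracy.

Let $\omega$ be a random input and let $\xi_0(\omega),\xi_1(\omega),\dots$ be randomized procedures. With $\xi_{-1}=0$, their \emph{multilevel average} is
\begin{equation}
\label{eq:ML}
\mathsf{E}_n[\xi_l(\omega)]=\sum_{l=0}^{n-1}\frac{1}{M^{n-l}}\sum_{j=1}^{M^{n-l}}\big(\xi_l(\omega_{l,j})-\xi_{l-1}(\omega_{l,j})\big).
\end{equation}
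The $\omega_{l,j}$ are independent copies of $\omega$. Apart from its input, every call to a procedure uses fresh independent randomness.

We define two procedures by recursion on the level $n$. The first, $\sX_n(t,\bx,s,Z)$, is defined for $t<T$ and $s\in[t,t^+]$, and approximates the solution $\bX_s$ to~\eqref{eq:particles} along the path $Z$. The second, $\sY_n(t,\bx)$, approximates $\bv(t,\bx)$. We set
\[
\sX_0(t,\bx,s,Z)=\bx+Z_s-Z_t,\qquad\sY_0(t,\bx)=\bg(\bx)+(T-t)\bff(\bx,0),\qquad\sY_n(T,\bx)=\bg(\bx).
\]
Given $(t,\bx)$, let $\mathsf{Q}_l(r,Z)=(\mathsf{Q}^1_l,\mathsf{Q}^2_l)$ be the pair obtained by computing first $\mathsf{Q}^1_l=\sX_l(t,\bx,r,Z)$ and then $\mathsf{Q}^2_l=\sY_l(r,\mathsf{Q}^1_l)$. For $n\geq1$ and $t<T$, the scheme is
\begin{align}
\sX_n(t,\bx,s,Z)&=\bx+Z_s-Z_t+\mathsf{E}_n\big[(s-t)\,\bb(\mathsf{Q}_l(r,Z))\big],\label{eq:scheme_X}\\
\sY_n(t,\bx)&=\mathsf{E}_n\big[\mathsf{Q}^2_l(t^+,Z)+(t^+-t)\,\bff(\mathsf{Q}_l(r,Z))\big].\label{eq:scheme_Y}
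\end{align}
In~\eqref{eq:scheme_X} the path $Z$ is kept fixed and $\omega=r$ is uniform on $[t,s[$; the average is $0$ if $s=t$. In~\eqref{eq:scheme_Y} we take $\omega=(r,Z)$, where $r$ is uniform on $[t,t^+[$ and $Z$ is an independent new path. Only lower levels appear on the right-hand sides, so the scheme is explicit. A path is sampled only at the times at which it is requested, conditionally on its previously sampled values, by means of Brownian bridges.

\subsection{Properties of the scheme}
\begin{lemma}
\label{lem:ML}
Let $\xi(\omega)$ and $\xi_l(\omega)$ be square integrable with values in a Hilbert space. Then, for $n\geq1$,
\[
\big\|\mathsf{E}_n[\xi_l]-\EE\xi\big\|_2\leq M^{-n/2}\|\xi-\EE\xi\|_2+2\sum_{l=0}^{n-1}M^{-(n-1-l)/2}\|\xi_l-\xi\|_2.
\]
\end{lemma}
\begin{proof}
Set $a_l=\|\xi_l-\xi\|_2$ for $l\geq0$ and $a_{-1}=\|\xi-\EE\xi\|_2$. The mean of~\eqref{eq:ML} is $\EE\xi_{n-1}$, so the bias is at most $a_{n-1}$. By independence, the $l$th average has standard deviation at most $M^{-(n-l)/2}(a_l+a_{l-1})$. It remains to add these bounds.
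\end{proof}

For $k<J$, let $x^k_n$ and $y^k_n$ be the suprema of
\[
\|\sX_n(t,\bx,s,Z)-\bX_s\|_2\quad\text{and}\quad\|\sY_n(t,\bx)-\bv(t,\bx)\|_2,
\]
respectively, over all $\bx$, $t\in[t_k,t_{k+1}[$, and $s\in[t,t_{k+1}]$. The first norm includes the expectation over $Z$. Since $\sY_n(T,\cdot)$ is exact, we set $y^J_n=0$.

\begin{proposition}
\label{prop:scheme}
There exists $C_1=C_1(C_0,T,K)\geq1$ such that, with $\Lambda=4C_1\sqrt M$, the following hold:
\begin{enumerate}[{\rm(i)}]
\item {\rm[Error]} If $\delta\leq\Lambda^{-2}$, then
\[
\max\{x^k_n,y^k_n\}\leq\Lambda^J\Big(\sqrt d\,\big(2/\sqrt M\big)^n+N^{-1/2}\Big)\quad\text{for all }n\geq0,\ k<J.
\]
\item {\rm[Cost]} A call to $\sX_n$ or $\sY_n$ generates at most $(7M)^n$ calls to these two procedures, including itself.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): Let $t\in[t_k,t_{k+1}[$ and $r\in[t,t^+]$. The key point is the decomposition
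\[
\mathsf{Q}^2_l-\bv(r,\bX_r)=\big(\sY_l(r,\mathsf{Q}^1_l)-\bv(r,\mathsf{Q}^1_l)\big)+\big(\bv(r,\mathsf{Q}^1_l)-\bv(r,\bX_r)\big),
\]
which avoids any Lipschitz bound on $\sY_l$. We condition on $\mathsf{Q}^1_l$ in the first term and use~\eqref{eq:lip_N} in the second. This gives
\begin{equation}
\label{eq:Q}
\|\mathsf{Q}^2_l(r,Z)-\bv(r,\bX_r)\|_2\leq Cx^k_l+
\begin{cases}y^k_l&\text{if }r<t^+,\\ y^{k+1}_l&\text{if }r=t^+.\end{cases}
\end{equation}

For~\eqref{eq:scheme_X}, we apply Lemma~\ref{lem:ML} conditionally on $Z$, with $\xi=(s-t)\bb(\bX_r,\bv(r,\bX_r))$. We have $|\xi|\leq C\delta$, and $\EE[\xi\,|\,Z]$ is the integral in~\eqref{eq:particles}. Taking the $L^2$ norm in $Z$ and using~\eqref{eq:lip_N} and~\eqref{eq:Q}, we get
\begin{equation}
\label{eq:rec_x}
x^k_n\leq C_1\delta\Big(M^{-n/2}+\sum_{l<n}M^{-(n-1-l)/2}(x^k_l+y^k_l)\Big).
\end{equation}
For~\eqref{eq:scheme_Y}, we take $\xi=\bv(t^+,\bX_{t^+})+(t^+-t)\bff(\bX_r,\bv(r,\bX_r))$. Proposition~\ref{prop:consistency}(ii) gives $|\EE\xi-\bv(t,\bx)|\leq CN^{-1/2}$. By~\eqref{eq:lip_N} and~\eqref{eq:moment}, $\xi$ is within $C\sqrt d$ in $L^2$ of the constant $\bv(t^+,\bx)+(t^+-t)\bff(\bx,0)$. Hence
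\begin{equation}
\label{eq:rec_y}
y^k_n\leq C_1\Big(\sqrt d\,M^{-n/2}+N^{-1/2}+\sum_{l<n}M^{-(n-1-l)/2}(x^k_l+\delta y^k_l+y^{k+1}_l)\Big).
\end{equation}
Both inequalities also hold for $n=0$. Indeed, $x^k_0\leq C\delta$, and $y^k_0\leq C\sqrt d$ by Proposition~\ref{prop:consistency}(ii) with $s=T$,~\eqref{eq:lip_N}, and~\eqref{eq:moment}. The constant $C_1$ does not depend on $M$ or $J$.

Set $q=2/\sqrt M<1$ and $w_n=\sqrt d\,q^n+N^{-1/2}$. Since $w_l\leq q^{l-n}w_n$ for $l\leq n$, we have
\begin{equation}
\label{eq:weights}
\sum_{l<n}M^{-(n-1-l)/2}w_l\leq\frac{w_n}{q}\sum_{j\geq0}2^{-j}=\sqrt M\,w_n.
\end{equation}
We claim that $x^k_n\leq\Lambda^{J-k-1}w_n$ and $y^k_n\leq\Lambda^{J-k}w_n$ for all $k<J$. Suppose that this holds at all levels $l<n$, and write $\beta=\Lambda^{J-k}\geq\Lambda$. Then~\eqref{eq:rec_x}-\eqref{eq:weights} and $\delta\leq\Lambda^{-2}$ give
\begin{align*}
x^k_n&\leq C_1\delta\big(1+2\sqrt M\beta\big)w_n\leq\Lambda\delta\beta w_n\leq\frac\beta\Lambda w_n,\\
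y^k_n&\leq\Big(C_1+\frac\Lambda4\Big(\frac\beta\Lambda+\delta\beta+\frac\beta\Lambda\Big)\Big)w_n\leq\beta w_n.
\end{align*}
The claim follows by induction on $n$.

(ii): Let $c_n$ be the maximal number of calls, with $c_{-1}=0$ and $c_0=1$. One evaluation of $\xi_l$ in~\eqref{eq:scheme_X} or~\eqref{eq:scheme_Y} makes at most four calls of level $l$. By induction, for $n\geq1$,
\[
c_n\leq1+4\sum_{l<n}M^{n-l}(c_l+c_{l-1})\leq1+5M^n\sum_{l<n}7^l\leq1+\frac56(7M)^n\leq(7M)^n.\qedhere
\]
\end{proof}

\subsection{The main result}
Given $(t,x,m)\in[0,T[\times\RR^d\times\PP$, we draw independent points $x^1,\dots,x^N$ with law $m$ and set $\bx=(x,x^1,\dots,x^N)$. We denote by $(\widehat U,\widehat V)$ the component of index $0$ of $\sY_n(t,\bx)$. To approximate the trajectories along a path $Z$, we set $\widehat\bX_t=\bx$ and, successively for $\tau=t,t^+,(t^+)^+,\dots$,
\[
\widehat\bX_s=\sX_n(\tau,\widehat\bX_\tau,s,Z)\quad\text{for }s\in]\tau,\tau^+].
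\]
An \emph{evaluation of the data} is an evaluation of $L$, $D_xL$, or $D_pH$ at a point, or of $F$, $G$, $D_xF$, or $D_xG$ at a point and an empirical measure with $N$ atoms. An \emph{operation} is an arithmetic operation, a square root, a comparison, or the draw of a real uniform or Gaussian variable.

\begin{theorem}
\label{th:main}
Assume {\bf(H1)}-{\bf(H4)} and let $\eta>0$. There exist $M$, $J$, and $C$, depending only on $(C_0,T,\theta,\eta)$, with the following property. For every $d\geq1$ and $\eps\in]0,1]$, one can choose $n$ and $N\leq C\eps^{-2}$ such that, for all $(t,x,m)$ and $s\in[t,T]$, the following hold:
\begin{enumerate}[{\rm(i)}]
\item {\rm[Value and feedback]} $\big\|(\widehat U,\widehat V)-(U,D_xU)(t,x,m)\big\|_2\leq\eps$.
\item {\rm[Trajectories and distribution]} $\|\widehat\bX_s-\overline\bX_s\|_2\leq\eps$. In particular, if $m_\cdot$ is the equilibrium from $(t,m)$ and $\psi\colon\RR^d\to[-1,1]$ is $1$-Lipschitz, then
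\[
\Big\|\int_{\RR^d}\psi\,\dd\big(\mu[\widehat\bX_s]-m_s\big)\Big\|_2\leq2\eps.
\]
\item {\rm[Complexity]} The computation of $(\widehat U,\widehat V)$ and $\widehat\bX_s$ uses $N$ draws from $m$, at most $Cd^{1+\eta}\eps^{-4-\eta}$ evaluations of the data, and at most $Cd^{2+\eta}\eps^{-4-\eta}$ operations.
\end{enumerate}
The same holds if {\bf(H3)}-{\bf(H4)} are replaced by the existence of a $K$-regular field on $[0,T]$. In that case $m_\cdot$ is its flow and the constants depend on $K$ instead of $\theta$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:global}, it suffices to prove the last assertion. Choose $M\geq5$ such that
\[
p:=\frac{\log(7M)}{\log(\sqrt M/2)}\leq2+\eta,
\]
and then $J=\lceil T\Lambda^2\rceil$. From now on, constants may depend on $M$ and $J$. Let $q$ and $w_n$ be as in the previous proof.

Proposition~\ref{prop:scheme}(i), applied conditionally on $\bx$, shows that $(\widehat U,\widehat V)$ is within $Cw_n$ of $\U(t,x,\mu[\bx])$ in $L^2$. By Proposition~\ref{prop:sampling}, the latter is within $CN^{-1/2}$ of $\U(t,x,m)$.

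Next, the increments of $Z$ after $\tau$ are independent of $\widehat\bX_\tau$, and the solution to~\eqref{eq:particles} is a Lipschitz function of its initial point. Hence
\[
\|\widehat\bX_s-\bX_s\|_2\leq\Lambda^Jw_n+e^{C\delta}\|\widehat\bX_\tau-\bX_\tau\|_2\quad\text{for }s\in]\tau,\tau^+].
\]
Iterating at most $J$ times and using Proposition~\ref{prop:consistency}(i), we obtain $\|\widehat\bX_s-\overline\bX_s\|_2\leq Cw_n$.

Thus both errors are at most $C_2w_n$, for some $C_2\geq1$. Take $N=\lceil4C_2^2\eps^{-2}\rceil$, and let $n$ be the least integer with $C_2\sqrt d\,q^n\leq\eps/2$. This proves (i) and the first part of (ii). The second part follows because, conditionally on $W$, the points $\overline X{}^1_s,\dots,\overline X{}^N_s$ are independent with law $m_s$, and $N^{-1/2}\leq\eps$.

By Proposition~\ref{prop:scheme}(ii), the total number of calls is at most
\[
(J+1)(7M)^n=(J+1)q^{-np}\leq C\big(\sqrt d/\eps\big)^{2+\eta}.
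\]
We charge the work done on each term of~\eqref{eq:ML} to one of the calls made by that term. Each call then accounts for a bounded number of evaluations of $\bb$, $\bff$, $\bg$, of vector operations, and of requests for a value of a path. This amounts to $O(N)$ evaluations of the data and $O(Nd)$ operations. If the sampled times of each path are stored in a balanced search tree, locating a new time takes $O(\log(2d/\eps))=O(Nd)$ comparisons. Assertion (iii) follows.
\end{proof}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item If $F$ and $G$ are convolutions with a kernel which, like its gradient, can be evaluated in $O(d)$ operations, then evaluating them costs $O(Nd)$. Their total contribution is $O(d^{2+\eta}\eps^{-6-\eta})$ operations.
\item The theorem also covers displacement semimonotone games {\rm(}see~\cite{MM,JT}{\rm)}. Suppose that {\bf(H4)}{\rm(ii)} holds, and that the two gradient inequalities used in the proof of Proposition~\ref{prop:K0} hold in expectation when the arguments are random and $F$, $G$ are evaluated at the law of the state. The same computation, with optimally coupled initial points of laws $m$ and $m'$, gives $\Theta\leq Cd_2(m,m')$. This replaces {\bf(H3)} in the construction of the field.
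\item The constant $C$ grows exponentially with $J$, so the theorem makes no claim on practical efficiency. We do not know whether the exponent $4$ is optimal.
\end{enumerate}
\end{remark}

\section{A lower bound for first order games}
\label{sec:lower}
In this section we show that {\bf(H4)} cannot be dropped. Let $\sigma=\sigma_0=0$, $L(x,a)=|a|^2/2$, and $F=0$. Let $\mathcal G_\lambda$ be the set of terminal costs $G$, independent of $m$, such that $|G|$, $|DG|$, and the Lipschitz constant of $DG$ are at most $\lambda$. These data satisfy {\bf(H1)}-{\bf(H3)}, as well as the hypotheses on the costs in~\cite{CSZ}, uniformly in $d$. If $\lambda T<1$, then {\bf(H4)}(ii) holds and Theorem~\ref{th:main} applies. For $\lambda T>1$ we use the classical argument of hiding a bump, from global optimization~\cite{NY}.

\begin{theorem}
\label{th:lower}
Let $\gamma=\lambda-1/T>0$ and $0<\eps\leq\gamma/256$. Consider a randomized algorithm which accesses $G$ through point values of $G$ and $DG$, and which returns the optimal cost $v(0,0)$ with root mean square error at most $\eps$ for every $G\in\mathcal G_\lambda$. Then, for some $G\in\mathcal G_\lambda$, its expected number of evaluations is at least
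\[
\frac78\Big(\frac{\gamma}{256\,\eps}\Big)^{d/2}.
\]
\end{theorem}
\begin{proof}
By the Hopf-Lax formula, $v(0,0)=\min_y\{|y|^2/(2T)+G(y)\}$. Define $\chi$ by $\chi(0)=0$ and $\chi'(s)=\min\{s,(2-s)_+\}$, and set $G_0(y)=-\chi(|y|)/T$. Then $G_0\in\mathcal G_{1/T}$. The function $|y|^2/(2T)+G_0(y)$ is nonnegative and vanishes on the unit ball, so $v(0,0)=0$ for $G_0$.

Let $r=8\sqrt{\eps/\gamma}$ and let $y_1,\dots,y_P$ be a maximal $2r$-separated subset of the unit ball. The balls $B(y_j,2r)$ cover the unit ball, and hence $P\geq(2r)^{-d}=(\gamma/(256\eps))^{d/2}$. Set
\[
G_j(y)=G_0(y)-8\eps\big(1-|y-y_j|^2/r^2\big)_+^2.
\]
The perturbation, its gradient, and the Lipschitz constant of its gradient are bounded by $8\eps$, $16\eps/r$, and $64\eps/r^2$, respectively. These numbers are at most $\gamma$, so $G_j\in\mathcal G_\lambda$. Moreover, $v(0,0)\leq-8\eps$ for $G_j$.

Run the algorithm on $G_0$ and $G_j$ with the same random draws. By Chebyshev's inequality, with probability at least $7/8$ the two outputs lie on different sides of $-4\eps$. In that event the run on $G_0$ must evaluate the data in the open ball $B(y_j,r)$, since otherwise the two runs coincide. These balls are disjoint, so the expected number of evaluations on $G_0$ is at least $7P/8$.
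\end{proof}

\begin{remark}
By Theorem~\ref{th:main}, the same class $\mathcal G_\lambda$ has polynomial complexity for every fixed $\sigma>0$. Our results leave one case open: whether, in a fixed dimension, first order games with both shocks and common noise can be solved at a cost polynomial in $1/\eps$.
\end{remark}

\appendix
\section{}
Both proofs rely on the following expansion. Let $s\leq s'$ and let $\U=(U,V)$ satisfy~\eqref{eq:master} on $[s,s']$. Suppose that $V(s',\cdot,m)=D_xU(s',\cdot,m)$ is $K_0$-Lipschitz for every $m$. Let $(\widetilde X,m_\cdot)$ solve~\eqref{eq:flow} on $[s,s']$, from a square integrable initial condition known at time $s$. Set $\widetilde P_r=V(r,\widetilde X_r,m_r)$ and $\widetilde\alpha=A(\widetilde X,\widetilde P)$. Let $(X,\alpha)$ be any controlled trajectory driven by the same noises, set $\Delta X=X-\widetilde X$ and $\Delta\alpha=\alpha-\widetilde\alpha$, and define
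\[
\mathcal R=\EE\Big[\int_s^{s'}\big(L(X_r,\alpha_r)+F(X_r,m_r)\big)\dd r+U(s',X_{s'},m_{s'})-U(s,\widetilde X_s,m_s)-\langle\widetilde P_s,\Delta X_s\rangle\Big].
\]
Since $\dd\Delta X_r=-\Delta\alpha_r\dd r$ and $\widetilde P=D_aL(\widetilde X,\widetilde\alpha)$, property~\eqref{eq:martingale} and Fubini's theorem give
\[
\EE\langle\widetilde P_s,\Delta X_s\rangle=\EE\Big[\langle\widetilde P_{s'},\Delta X_{s'}\rangle+\int_s^{s'}\big(\langle D_xL+D_xF,\Delta X_r\rangle+\langle D_aL,\Delta\alpha_r\rangle\big)\dd r\Big],
\]
where the derivatives are evaluated along $(\widetilde X,\widetilde\alpha,m_\cdot)$. Together with the first component of~\eqref{eq:master}, this shows that $\mathcal R$ is the sum of the first order Taylor remainders of $L+F$ and $U(s',\cdot,m_{s'})$. By {\bf(H1)}-{\bf(H2)} and Young's inequality, there exists $C=C(C_0,T,K_0)$ such that
\begin{equation}
\label{eq:expansion}
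\frac{a^2}{4C_0}-Cb^2\leq\mathcal R\leq C(a^2+b^2),\quad\text{where }a^2=\EE\int_s^{s'}|\Delta\alpha_r|^2\dd r,\quad b^2=\sup_{r\in[s,s']}\EE|\Delta X_r|^2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:verif}]
By~\eqref{eq:master}, the cost of $X^x$ is $U(t,x,m)$, so it suffices to prove~\eqref{eq:growth}. Divide $[t,T]$ into equal intervals $[s_j,s_{j+1}]$ of length at most $\delta$. On the $j$th interval, we apply~\eqref{eq:expansion} with $X=X^\alpha$ and $\widetilde X_{s_j}=X^\alpha_{s_j}$, and we denote the resulting quantities by $\mathcal R_j$, $a_j$, and $b_j$. Then $b_j^2\leq\delta a_j^2$. For $\delta=\delta(C_0,T,K_0)$ small enough, we get $\mathcal R_j\geq a_j^2/(8C_0)$. The sum of the $\mathcal R_j$ telescopes, and so
\[
J^{t,x}[m_\cdot](\alpha)-U(t,x,m)\geq\frac{1}{8C_0}\sum_ja_j^2.
\]
In the fixed environment $m_\cdot$, the drift in~\eqref{eq:flow} is $C$-Lipschitz in space. Hence, for $s\in[s_j,s_{j+1}]$,
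\[
|X^\alpha_s-X^x_s|\leq\int_{s_j}^{s_{j+1}}|\Delta\alpha_r|\dd r+e^{C(s-s_j)}|X^\alpha_{s_j}-X^x_{s_j}|.
\]
Iteration and the Cauchy-Schwarz inequality give $\EE|X^\alpha_s-X^x_s|^2\leq C\sum_ja_j^2$, which proves~\eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $I=[\max\{0,t_0-\delta\},t_0]$. Let $\mathcal V$ be the set of Borel maps $V'\colon I\times\RR^d\times\PP\to\RR^d$ which are bounded by $R$ and $(2K+1)$-Lipschitz in $(x,m)$. This set is complete for the uniform norm. Given $V'\in\mathcal V$, solve~\eqref{eq:flow} with $V'$ and define
\[
(\Gamma_0V',\Gamma_1V')(t,x,m)=\EE\Big[\U(t_0,X^x_{t_0},m_{t_0})+\int_t^{t_0}f\big(X^x_r,V'(r,X^x_r,m_r),m_r\big)\dd r\Big].
\]
Consider two solutions to~\eqref{eq:flow}, associated with $(V',x',m')$ and $(V'',x'',m'')$. We couple $m'$ and $m''$ optimally and use the same noises. If $\delta=\delta(C_0,T,K)$ is small enough, Gr\"onwall's lemma gives, almost surely,
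\[
|X'_s-X''_s|+d_2(m'_s,m''_s)\leq2\big(|x'-x''|+d_2(m',m'')\big)+C\delta\|V'-V''\|_\infty.
\]
Hence $(\Gamma_0V',\Gamma_1V')$ is $(2K+C\delta)$-Lipschitz in $(x,m)$, and $\|\Gamma_1V'-\Gamma_1V''\|_\infty\leq C\delta\|V'-V''\|_\infty$. Also, $|\Gamma_1V'|\leq C_0(1+2(T-t))\leq R$. After reducing $\delta$, the map $\Gamma_1$ is a contraction of $\mathcal V$. We extend $V$ to $I$ by its fixed point and set $U=\Gamma_0V$ there. The Markov property gives~\eqref{eq:master} for all $t\leq s$ in $I\cup[t_0,T]$.

It remains to check that $V=D_xU$ on $I$. We apply~\eqref{eq:expansion} on $[t,t_0]$ with $\widetilde X=X^x$ and $X=X^{x'}$. In this case $a+b\leq C|x-x'|$ and
\[
\mathcal R=U(t,x',m)-U(t,x,m)-\langle V(t,x,m),x'-x\rangle.
\]
Thus $|\mathcal R|\leq C|x-x'|^2$, and the proof is complete.
\end{proof}

\end{document}
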